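\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Newton}{\mathrm{Newton}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\Large\bf Root Strings and the Newton Polytopes of\\[4pt] Key Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent{\sc Abstract.}
We give a short proof of the theorem of Fan, Guo, Peng and Sun that describes the lattice points in the Newton polytope of a key polynomial. The proof is an induction along the Demazure operators, and it includes a proof that the polytope is saturated.

\section{Introduction}

Every composition $\alpha\in\Z_{\geq0}^n$ determines a key polynomial $\kappa_\alpha(x)$ in the variables $x_1,\ldots,x_n$. These polynomials arose as characters in the work of Demazure \cite{Dem}, and their combinatorial theory was developed by Lascoux and Sch\"utzenberger \cite{LS} and by Reiner and Shimozono \cite{RS}. They range from single monomials, when $\alpha$ is weakly decreasing, to Schur polynomials, when $\alpha$ is weakly increasing.

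Call $\beta$ an exponent vector of a polynomial $f$ if $x^\beta$ has nonzero coefficient in $f$, and write $\Newton(f)$ for the convex hull of all such vectors. This polytope is \emph{saturated} if it contains no other lattice points. Monical, Tokcan and Yong \cite[Conjecture 3.10]{MTY} predicted that $\Newton(\kappa_\alpha)$ is always saturated, and Fink, M\'esz\'aros and St.~Dizier \cite{FMS} proved this by means of matroid polytopes.

Monical, Tokcan and Yong \cite[Conjecture 3.11]{MTY} also proposed a rule that generates the lattice points. Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$. For $p<q$, two moves may be applied to a composition $\gamma$:
\begin{itemize}
\item if $\gamma_p<\gamma_q$, the move $t_{p,q}$ exchanges $\gamma_p$ and $\gamma_q$;
\item if $\gamma_p<\gamma_q-1$, the move $m_{p,q}$ adds $e_p-e_q$ to $\gamma$.
\end{itemize}
Write $\beta\leq_\kappa\alpha$ if some sequence of moves, possibly empty, leads from $\alpha$ to $\beta$. The rule was established by Fan, Guo, Peng and Sun.

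\begin{theo}[Fan--Guo--Peng--Sun \cite{FGPS}]\label{main}
For $\alpha\in\Z_{\geq0}^n$ and $\beta\in\Z^n$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\beta$ lies in $\Newton(\kappa_\alpha)$;
\item[\rm(b)] $\beta$ is an exponent vector of $\kappa_\alpha(x)$;
\item[\rm(c)] $\beta\leq_\kappa\alpha$.
\end{itemize}
\end{theo}

As observed in \cite{FGPS}, it follows that $\Newton(\kappa_\beta)\subseteq\Newton(\kappa_\alpha)$ exactly when $\beta\leq_\kappa\alpha$. This extends Rado's theorem \cite{Rado} on inclusions of permutohedra.

The proof in \cite{FGPS} takes the equivalence of (a) and (b) from \cite{FMS}. To compare (b) with (c), it passes from flagged Weyl modules to fillings of skyline diagrams, brings each filling into an optimized form, and then undoes one move at a time by a case analysis.

The proof given here uses neither fillings nor the theorem of \cite{FMS}. Its main point is that, when $\alpha_i<\alpha_{i+1}$, the set $\{\beta\colon\beta\leq_\kappa\alpha\}$ is symmetric in coordinates $i$ and $i+1$ (Lemma \ref{lift}). Given this, (b) implies (c) directly from the recursive definition of $\kappa_\alpha(x)$. The converse is the unbrokenness of root strings for $\mathfrak{sl}_2$. The same recursion shows that $\Newton(\kappa_\alpha)$ is cut out by integral bounds on sums of coordinates, and this brings in (a). Apart from textbook facts, the only result we quote is the Demazure character formula. A version of it is also the starting point of \cite{FGPS} and \cite{FMS}.

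Several ideas come from earlier work. Lemma \ref{lift} is modeled on the lifting property of the Bruhat order \cite[Proposition 2.2.7]{BB}. For saturation, the closest work is that of Besson, Jeralds and Kiers \cite{BJK}, who treat all classical types. They also argue by induction along lines parallel to a simple root, and the content of Lemma \ref{sandwich} is in \cite[Section 4]{BJK}. They obtain the defining inequalities from geometric invariant theory, where we use a short induction and the greedy principle of Edmonds \cite{Edm}. Sliding a lattice point along a simple root into a smaller polytope is also a step in Ye's treatment of Bruhat interval polytopes \cite[Section 5]{Ye}. Bechtloff Weising and Black \cite{BWB} use a related induction for nonsymmetric Macdonald polynomials.

Section \ref{prelim} collects the definitions and restates the moves in terms of line segments. Section \ref{proof} contains the proof.

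\section{Key polynomials and Demazure modules}\label{prelim}

For $1\leq i<n$, let $s_i$ exchange the $i$-th and $(i+1)$-st coordinates of a vector, or the variables $x_i$ and $x_{i+1}$ of a polynomial. Put $r_i=e_i-e_{i+1}$. The Demazure operator is
\[
\pi_i f=\frac{x_if-x_{i+1}\,s_if}{x_i-x_{i+1}}.
\]
Call $i$ an \emph{ascent} of $\alpha$ if $\alpha_i<\alpha_{i+1}$. If $\alpha$ has no ascent, then $\kappa_\alpha(x)=x^\alpha$. Otherwise $\kappa_\alpha(x)=\pi_i\kappa_{s_i\alpha}(x)$ for any ascent $i$. For instance,
\[
\kappa_{(1,0,2)}(x)=\pi_2\pi_1(x_1^2x_2)=x_1^2x_2+x_1^2x_3+x_1x_2^2+x_1x_2x_3+x_1x_3^2.
\]
The polynomial $\kappa_\alpha(x)$ is homogeneous of degree $|\alpha|=\alpha_1+\cdots+\alpha_n$. We abbreviate
\[
S(\alpha)=\{\text{exponent vectors of }\kappa_\alpha(x)\},\quad
P(\alpha)=\Newton(\kappa_\alpha),\quad
L(\alpha)=\{\beta\colon\beta\leq_\kappa\alpha\}.
\]

By \emph{induction on $\alpha$} we mean induction on the number of pairs $p<q$ with $\alpha_p<\alpha_q$. In the base case $\alpha$ has no ascent, and $S(\alpha)=P(\alpha)=L(\alpha)=\{\alpha\}$. Passing from $\alpha$ to $s_i\alpha$ at an ascent lowers the number by one.

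Write $[\beta,\gamma]$ for the set of lattice points on the line segment joining $\beta$ and $\gamma$. Summing a geometric series, we find that $\pi_ix^\gamma$ is the sum of the $x^\beta$ with $\beta\in[\gamma,s_i\gamma]$ if $\gamma_i\geq\gamma_{i+1}$. If $\gamma_i<\gamma_{i+1}$, it is minus the same sum with both endpoints omitted. Hence, for an ascent $i$ of $\alpha$,
\begin{equation}\label{rec}
S(\alpha)\subseteq\bigcup_{\gamma\in S(s_i\alpha)}[\gamma,s_i\gamma].
\end{equation}
Since $s_i\alpha=t_{i,i+1}(\alpha)$ is obtained by a legal move, we also have
\begin{equation}\label{mono}
L(s_i\alpha)\subseteq L(\alpha).
\end{equation}

It is convenient to merge the two kinds of moves. Write $\gamma\to\beta$ if
\begin{equation}\label{arrow}
\beta=\gamma+k(e_p-e_q)\quad\text{for some $p<q$ and some integer $k$ with }0\leq k\leq\gamma_q-\gamma_p.
\end{equation}
Thus an arrow leads from $\gamma$ to any lattice point between $\gamma$ and its image under the exchange of two coordinates $\gamma_p\leq\gamma_q$. Each move is an arrow. Conversely, let $d=\gamma_q-\gamma_p$ in \eqref{arrow}. If $2k\leq d$, we reach $\beta$ by applying $m_{p,q}$ exactly $k$ times. If $2k>d$, we apply $m_{p,q}$ exactly $d-k$ times and then apply $t_{p,q}$. So $L(\alpha)$ is the set of vectors that can be reached from $\alpha$ by arrows.

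We end with the character formula. Let $E_{pq}$ be the matrix units of $\mathfrak{gl}_n(\mathbb{C})$, and let $\mathfrak b$ be the span of the $E_{pq}$ with $p\leq q$. A vector $v$ has weight $\beta$ if $E_{pp}v=\beta_pv$ for all $p$. Let $V$ be the finite-dimensional irreducible $\mathfrak{gl}_n(\mathbb{C})$-module whose highest weight is the decreasing rearrangement of $\alpha$. Its weight space of weight $\alpha$ is a line, and the $\mathfrak b$-submodule $V_\alpha\subseteq V$ generated by this line is the Demazure module.

\begin{theo}[Demazure \cite{Dem}, Andersen \cite{And}]\label{char}
The coefficient of $x^\beta$ in $\kappa_\alpha(x)$ is the dimension of the weight space of weight $\beta$ in $V_\alpha$.
\end{theo}

\section{Proof of Theorem \ref{main}}\label{proof}

We begin with the implication from (b) to (c).

\begin{theo}\label{nec}
For every composition $\alpha$, we have $S(\alpha)\subseteq L(\alpha)$.
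\end{theo}

This rests on the following symmetry of $L(\alpha)$.

\begin{lem}\label{lift}
If $i$ is an ascent of $\alpha$ and $\beta\in L(\alpha)$, then $[\beta,s_i\beta]\subseteq L(\alpha)$.
\end{lem}

\begin{proof}
It is enough to show that $s_i\beta\in L(\alpha)$, because one of the two endpoints has an arrow to every point of $[\beta,s_i\beta]$. We induct on the length of a chain of arrows from $\alpha$ to $\beta$. For $\beta=\alpha$ we have $\alpha\to s_i\alpha$.

Now let $\gamma\to\beta$ as in \eqref{arrow}, where $\gamma$ and $s_i\gamma$ lie in $L(\alpha)$. If $(p,q)\neq(i,i+1)$, then exchanging $i$ and $i+1$ preserves the order of $p$ and $q$, so $s_i\gamma\to s_i\beta$. If $(p,q)=(i,i+1)$, then $s_i\beta$ lies in $[\gamma,s_i\gamma]$ along with $\beta$, so $\gamma\to s_i\beta$. In both cases $s_i\beta\in L(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
We use induction on $\alpha$. For an ascent $i$, the induction hypothesis and \eqref{mono} give $S(s_i\alpha)\subseteq L(\alpha)$. By Lemma \ref{lift}, the right side of \eqref{rec} is contained in $L(\alpha)$.
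\end{proof}

Next comes the implication from (c) to (b).

\begin{theo}\label{suf}
For every composition $\alpha$, we have $L(\alpha)\subseteq S(\alpha)$.
\end{theo}

\begin{proof}
By Theorem \ref{char}, $S(\alpha)$ is the set of weights of $V_\alpha$. It contains $\alpha$, so we need only check that it is closed under arrows. Let $v\in V_\alpha$ be a nonzero vector of weight $\gamma$, let $\gamma\to\beta$ as in \eqref{arrow}, and put $d=\gamma_q-\gamma_p$. The matrices $E_{pq}$, $E_{qp}$ and $E_{pp}-E_{qq}$ span a copy of $\mathfrak{sl}_2$, for which $v$ has weight $-d$.

In a finite-dimensional $\mathfrak{sl}_2$-module, the $d$-th power of the raising operator is injective on the space of weight $-d$; see \cite[Section 7.2]{Hum}. Applying this to $V$ gives $E_{pq}^kv\neq0$, as $k\leq d$. This vector has weight $\beta$, and it lies in $V_\alpha$ because $E_{pq}\in\mathfrak b$.
\end{proof}

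We now know that $S(\alpha)=L(\alpha)$. Since (b) implies (a) by definition, it remains to show that (a) implies (c).

\begin{theo}\label{sat}
For every composition $\alpha$, we have $P(\alpha)\cap\Z^n\subseteq L(\alpha)$.
\end{theo}

We need two lemmas. The first compares consecutive polytopes in the recursion.

\begin{lem}\label{sandwich}
If $i$ is an ascent of $\alpha$, then $s_iP(\alpha)=P(\alpha)$ and
\begin{equation}\label{sw}
P(s_i\alpha)\subseteq P(\alpha)\subseteq P(s_i\alpha)-\R_{\geq0}\,r_i.
\end{equation}
\end{lem}

\begin{proof}
As $S=L$, the symmetry follows from Lemma \ref{lift} and the first inclusion from \eqref{mono}. The right side of \eqref{sw} is convex, so it suffices to show that it contains each $\beta\in S(\alpha)$. By \eqref{rec}, we have $\beta\in[\gamma,s_i\gamma]$ for some $\gamma\in S(s_i\alpha)$. If $\gamma_i\geq\gamma_{i+1}$, then $\beta\in\gamma-\R_{\geq0}\,r_i$. Otherwise $\gamma\to\beta$, and $\beta$ itself lies in $S(s_i\alpha)$.
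\end{proof}

For $u\in\R^n$ and $I\subseteq[n]=\{1,\ldots,n\}$, write $u(I)=\sum_{j\in I}u_j$. Let $z_\alpha(I)$ be the maximum of $u(I)$ over $u\in P(\alpha)$. It is attained at a vertex, so it is an integer.

\begin{lem}\label{ineq}
A point $u\in\R^n$ lies in $P(\alpha)$ if and only if $u([n])=|\alpha|$ and $u(I)\leq z_\alpha(I)$ for all $I\subseteq[n]$.
\end{lem}

\begin{proof}
The conditions are clearly necessary. For the converse, we first prove the following claim by induction on $\alpha$, the base case being trivial.

\smallskip
\noindent\emph{Claim. For each permutation $w_1\cdots w_n$ of $[n]$, with $I_k=\{w_1,\ldots,w_k\}$, there is a point $\delta\in P(\alpha)$ such that $\delta(I_k)=z_\alpha(I_k)$ for all $k$.}
\smallskip

Let $i$ be an ascent. Since $s_iP(\alpha)=P(\alpha)$, we may exchange the letters $i$ and $i+1$ if necessary, and assume that $i$ precedes $i+1$ in $w$. Then $r_i(I_k)\geq0$ for all $k$, so \eqref{sw} gives $z_\alpha(I_k)=z_{s_i\alpha}(I_k)$. The point $\delta$ that works for $s_i\alpha$ therefore works for $\alpha$. This proves the claim.

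Now let $u$ satisfy the conditions, and let $c\in\R^n$. Choose $w$ with $c_{w_1}\geq\cdots\geq c_{w_n}$, and take $\delta$ from the claim. Since $\delta([n])=u([n])$, summation by parts gives
\[
\langle c,\delta-u\rangle=\sum_{k=1}^{n-1}(c_{w_k}-c_{w_{k+1}})\bigl(z_\alpha(I_k)-u(I_k)\bigr)\geq0.
\]
So no linear functional strictly separates $u$ from $P(\alpha)$, and hence $u\in P(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sat}]
We use induction on $\alpha$. Let $i$ be an ascent and let $\beta\in P(\alpha)\cap\Z^n$. Both $P(\alpha)$ and $L(\alpha)$ are stable under $s_i$, so we may assume that $\beta_i\geq\beta_{i+1}$.

By \eqref{sw}, there is a real number $t\geq0$ such that $\gamma=\beta+tr_i$ lies in $P(s_i\alpha)$. Take the largest such $t$. By Lemma \ref{ineq}, the only constraints on $t$ are
\[
t\,r_i(I)\leq z_{s_i\alpha}(I)-\beta(I),\qquad I\subseteq[n].
\]
Here $r_i(I)\in\{-1,0,1\}$ and the right sides are integers, so $t$ is an integer. Thus $\gamma$ is a lattice point of $P(s_i\alpha)$, and the induction hypothesis and \eqref{mono} give $\gamma\in L(\alpha)$. Finally,
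\[
0\leq t\leq\beta_i-\beta_{i+1}+2t=\gamma_i-\gamma_{i+1},
\]
so $\beta=\gamma-tr_i$ lies in $[\gamma,s_i\gamma]$. Lemma \ref{lift} yields $\beta\in L(\alpha)$.
\end{proof}

Theorems \ref{suf} and \ref{sat} give $L(\alpha)\subseteq S(\alpha)\subseteq P(\alpha)\cap\Z^n\subseteq L(\alpha)$, which is Theorem~\ref{main}.

\end{document}
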